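\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\title{On the chromatic number of intersection graphs\\ of curves that cross a line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a family of $x$-monotone curves that all meet the $y$-axis. Pach and Tomon proved that if its \emph{disjointness} graph has clique number $k$, then $O(k^4)$ colors suffice for this graph, and that this order of magnitude is attained. We study the complement. The \emph{intersection} graphs of such families are $\chi$-bounded, but the largest published lower bound on the bounding function that we know of is quadratic.

We show that a quartic number of colors may be needed here too, even fractionally. For every $k$, there are arbitrarily large families of $n$ such curves with at most $k$ pairwise intersecting members and fewer than $256n/k^4$ pairwise disjoint members. Hence the $n^{1/5}$ Ramsey-type bound of Larman, Matou\v sek, Pach and T\"or\H ocsik cannot be improved, for $x$-monotone curves, by a better $\chi$-bounding function for either of the two graphs. We do not determine the Ramsey exponent itself.
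\end{abstract}

\section{Introduction}

A finite family of sets defines two complementary graphs on its members. In the \emph{intersection graph}, two members are adjacent when they have a common point; in the \emph{disjointness graph}, when they do not. We write $\omega(G)$, $\alpha(G)$ and $\chi(G)$ for the clique number, independence number and chromatic number of a graph $G$. A \emph{$b$-fold coloring} gives each vertex a set of $b$ colors, so that adjacent vertices get disjoint sets. The \emph{fractional chromatic number} $\chi_f(G)$ is the minimum of $N/b$ over all $b$ and all $b$-fold colorings with $N$ colors. Thus $|V(G)|/\alpha(G)\le\chi_f(G)\le\chi(G)$.

\paragraph{Clique number vs.\ chromatic number.}
A class of graphs is \emph{$\chi$-bounded}, with \emph{bounding function} $f$, if $\chi(G)\le f(\omega(G))$ for all of its members. Intersection graphs of segments are not $\chi$-bounded \cite{Paw}, while those of chords of a circle are \cite{Gy}. For chords, the best bounding function has order $k\log k$ \cite{Da}.

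The edge union of two graphs from a class with bounding function $f$ can be colored with $f(k)^2$ colors, where $k$ is its clique number. Whether such a product bound can be attained is a separate question. For unions of comparability graphs, it was answered positively only recently \cite{CB}.

\paragraph{Families of curves.}
A curve is \emph{$x$-monotone} if no vertical line meets it twice. It is \emph{grounded} if, in addition, its left endpoint is on the $y$-axis. Larman, Matou\v sek, Pach and T\"or\H ocsik \cite{LMPT} (see also \cite{PaT}) showed that among any $n$ such curves, grounded or not, one can find $n^{1/5}$ that are pairwise disjoint or pairwise intersecting. In the other direction, Kyn\v cl \cite{Ky} gave arrangements of segments in which no such subfamily has more than about $n^{0.405}$ members.

A standard divide-and-conquer argument reduces this Ramsey problem, at the cost of a logarithmic factor, to curves that meet one vertical line. For these, a bounding function $O(k^s)$ with $s<4$, for either of the two graphs, would improve the exponent $1/5$.

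Pach and Tomon \cite{PT} closed this route for the disjointness graph. They found the best bounding function to be $\binom{k+1}{2}$ for grounded curves, and $\frac{k+1}{2}\binom{k+2}{3}$ for curves that meet a vertical line.

Much less is known about the intersection graph. Suk \cite{Suk} proved $\chi$-boundedness for $x$-monotone curves that meet a vertical line and pairwise intersect at most once. The theorem of Rok and Walczak \cite{RW} on outerstring graphs removes the last assumption, with a doubly exponential bounding function. The best published lower bound that we are aware of is $\binom{k+1}{2}$. It is due to Krawczyk and Walczak \cite{KW}, who derived it for interval filaments from a theorem of Felsner \cite{Fe} on on-line chain partitions.

\paragraph{Our results.}
We show that the second route is closed as well. The first step is a fractional form of the Krawczyk--Walczak bound.

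\begin{theorem}\label{grounded}
For every $k\ge1$, there is a family of grounded $x$-monotone curves whose intersection graph $G$ satisfies $\omega(G)\le k$ and $\chi_f(G)\ge k(k+3)/4$.
\end{theorem}

Our main result is that the exponent doubles when the curves may continue on the other side of the axis, just as it does for disjointness graphs.

\begin{theorem}\label{main}
For every $k\ge1$, there is a family of $x$-monotone curves, all meeting the $y$-axis, whose intersection graph $G$ satisfies
$$\omega(G)\le k\qquad\text{and}\qquad \chi(G)\ge\chi_f(G)>\frac{k^4}{256}.$$
\end{theorem}

Theorem \ref{main} follows from a product construction, in which the clique numbers of the two sides add and the chromatic numbers multiply. One of the two sides is arbitrary, so any better lower bound for grounded curves improves Theorem \ref{main} automatically.

\begin{theorem}\label{product}
Let $H$ be the intersection graph of a nonempty family of grounded $x$-monotone curves, let $k\ge1$, and let $\varepsilon>0$. There is a family of $x$-monotone curves, all meeting the $y$-axis, whose intersection graph $G$ satisfies $\omega(G)\le\omega(H)+k-1$,
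$$\chi(G)\ge\frac{k(k+3)}{4}\,\chi(H),\qquad\text{and}\qquad \chi_f(G)\ge(1-\varepsilon)\frac{k(k+3)}{4}\,\chi_f(H).$$
\end{theorem}

Since the bounds are fractional, they have Ramsey-type consequences.

\begin{corollary}\label{ramsey}
The following hold for families of $x$-monotone curves that all meet the $y$-axis.

(i) For every $k\ge1$ and every sufficiently large $\ell$, there is a family of more than $k^4\ell/256$ curves with at most $k$ pairwise intersecting members and at most $\ell$ pairwise disjoint members.

(ii) For every $0\le s<4$, there exist $\delta>0$ and arbitrarily large families whose intersection graphs satisfy $|V(G)|\ge\omega(G)^s\alpha(G)^{1+\delta}$.
\end{corollary}

Part (ii) rules out every bound $\chi(G)\le\omega(G)^{s}\,|V(G)|^{o(1)}$ with $s<4$. Our results do not improve either bound in the diagonal Ramsey problem, which remains open.

Two ideas in the proof are borrowed. The strategy in Section \ref{sec:game} is Felsner's \cite{Fe}, in the form given in \cite{Bo}, adapted to an opponent who uses many colors at a time. Encoding all plays of an on-line game in a single graph is the method of \cite{KW}. The new ingredient is the use of the second half-plane to force the opponent to spend many colors on every move. We do this by picking representatives from many copies of $H$, in the spirit of Zykov's construction \cite{Zy}.

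Section \ref{sec:game} analyzes the game. In Section \ref{sec:tree}, we build the graphs and prove Theorems \ref{grounded}--\ref{product}. Corollary \ref{ramsey} is proved in Section \ref{sec:ramsey}, and we finish with some open problems.

\section{A game on partially ordered sets}\label{sec:game}

A \emph{down-set} of a poset is a subset that contains everything below each of its elements. Its complement is an \emph{up-set}. The \emph{width} of a poset is the largest size of an antichain.

Fix $q>0$. Two players, Builder and Painter, start with the empty poset. In each round, Builder chooses a down-set $I$ and adds a new maximal element $z$, which lies above exactly the elements of $I$. Painter then assigns to $z$ a finite set $\varphi(z)$ of at least $q$ colors. This set must be disjoint from $\varphi(u)$ for every $u$ incomparable with $z$. For a set $Z$ of elements, let $\varphi(Z)=\bigcup_{u\in Z}\varphi(u)$.

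Define $m_1=1$ and $m_{w+1}=3m_w+1$.

\begin{lemma}\label{game}
Builder has a strategy that lasts $m_k$ rounds, keeps the width at most $k$, and forces Painter to use at least $qk(k+3)/4$ colors.
\end{lemma}

\begin{proof}
Let $x$ be a maximal element of a poset. Call $u$ \emph{private} to $x$ if $x$ is the only maximal element with $u\preceq x$. The elements private to $x$ form an up-set. Consequently, elements private to different maximal elements are incomparable, and they receive disjoint sets of colors.

We construct, by induction on $w$, a strategy $S_w$ of $m_w$ rounds whose final poset has these properties:
\begin{itemize}
\item[(a)] it has exactly $w$ maximal elements $x_1,\dots,x_w$, and it can be partitioned into $w$ chains, the $j$th of which has top element $x_j$;
\item[(b)] for every $j$, the elements private to $x_j$ carry at least $(j+1)q/2$ colors in total.
\end{itemize}
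This proves the lemma, because (a) bounds the width at all times, and $\sum_{j=1}^k(j+1)q/2=qk(k+3)/4$.

The strategy $S_1$ adds a single element. The strategy $S_{w+1}$ has four stages.

\smallskip
\emph{Stage 1.} Play $S_w$. This produces a poset $A$ with chains $A_1,\dots,A_w$ and maximal elements $x_1,\dots,x_w$. Let $X$ be the set of elements private to $x_w$.

\emph{Stage 2.} Play $S_w$ again, on new elements, placing each of them above the down-set $A\setminus X$ and leaving it incomparable with all of $X$. The new elements form a poset $B$ with chains $B_1,\dots,B_w$ and maximal elements $y_1,\dots,y_w$. Let $Y$ be the set of elements private to $y_w$ in $B$.

\emph{Stage 3.} Add an element $z$ above the down-set generated by $x_w$ and $y_w$. Every element of $X$ is incomparable with every element of $Y$, so $\varphi(X)\cap\varphi(Y)=\emptyset$. Hence, for some $Z\in\{X,Y\}$, at least half of the colors of $z$ lie outside $\varphi(Z)$. By (b),
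$$|\varphi(Z\cup\{z\})|\ge\frac{(w+1)q}{2}+\frac q2=\frac{(w+2)q}{2}.$$

\emph{Stage 4.} The set $Z\cup\{z\}$ is an up-set of the current poset. Play $S_w$ a third time, placing each new element above the complement of $Z\cup\{z\}$ and leaving it incomparable with all of $Z\cup\{z\}$. The new elements form a poset $C$ with chains $C_1,\dots,C_w$ and maximal elements $z_1,\dots,z_w$.

\smallskip
The maximal elements of the final poset are $z_1,\dots,z_w,z$. An element private to $z_j$ in $C$ is still private to $z_j$, and all elements of $Z\cup\{z\}$ are private to $z$. This gives (b).

For $j<w$, the chain $A_j$ avoids $X$ and the chain $B_j$ avoids $Y$, so $A_j\cup B_j\cup C_j$ is a chain. If $Z=X$, the remaining elements form the chains $B_w\cup C_w$ and $A_w\cup\{z\}$. If $Z=Y$, they form the chains $A_w\cup C_w$ and $B_w\cup\{z\}$. This gives (a).
\end{proof}

\section{A tree of posets\\--Proofs of Theorems \ref{grounded}, \ref{main} and \ref{product}}\label{sec:tree}

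Pach and Tomon described disjointness graphs of grounded curves by means of two total orders, and called the resulting graphs \emph{magical}. We use their description for the complements.

\begin{definition}
Let $<_1,<_2$ be total orders on the vertices of a graph $G$. We call $(G,<_1,<_2)$ \emph{co-magical} if the following holds: whenever $a<_1b<_1c$, $ac\in E(G)$ and $ab,bc\notin E(G)$, we have $b<_2a$ and $b<_2c$.

A graph is \emph{two-sided} if it is the edge union of two graphs $G^1,G^2$ on the same vertex set such that $(G^1,<_1,<_2)$ and $(G^2,<_1,<_3)$ are co-magical for some total orders $<_1,<_2,<_3$.
\end{definition}

Geometrically, $<_1$ lists the curves along the $y$-axis, and the other two orders compare how far they reach on the two sides.

\begin{lemma}[Pach and Tomon {\cite[Lemmas 12, 13 and 21]{PT}}]\label{represent}
A graph is the intersection graph of a family of grounded $x$-monotone curves if and only if it is co-magical with respect to some pair of orders. Every two-sided graph is the intersection graph of a family of $x$-monotone curves that all meet the $y$-axis.
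\end{lemma}

Fix a co-magical graph $(H,<_1^H,<_2^H)$ with at least one vertex, and positive integers $k$ and $M$. Let $D=Mm_k$, and write $[m]=\{1,\dots,m\}$.

A \emph{node of depth $m$}, where $0\le m\le D$, is a pair $x=(P,h)$ such that
\begin{itemize}
\item $P$ is a partial order $\prec$ on $[m]$ of width at most $k$, in which $i\prec j$ implies $i<j$, and
\item $h=(h_1,\dots,h_m)$ is a sequence of vertices of $H$.
\end{itemize}
For $i\le m$, let $x|i$ be the node obtained by restricting $P$ and $h$ to $[i]$. Taking $x|(m-1)$ as the parent of $x$, we turn the nodes into a finite tree, rooted at the unique node of depth $0$.

A child of $x$ is specified by the down-set of $P$ that lies below the new element $m+1$, and by the new entry $h_{m+1}$, which we call its \emph{label}. The children of $x$ that share the same down-set form a \emph{block}. Each block contains exactly one node with each label.

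Let $V$ be the set of nodes of positive depth. We define two graphs on $V$.
\begin{itemize}
\item In $G^1$, a node $x=(P,h)$ of depth $m$ is joined to its ancestor $x|i$, where $1\le i<m$, if $i$ and $m$ are incomparable in $P$.
\item In $G^2$, two nodes are joined if they belong to the same block and their labels are adjacent in $H$.
\end{itemize}
Let $G=G^1\cup G^2$. Every block induces a copy of $H$ in $G$.

Next we define the orders. List the children of each node block by block, and list each block according to the order $<_1^H$ of the labels. Let $<_1$ be the resulting preorder of the tree, in which a node precedes its descendants. Let $<_2$ be the postorder, in which a node follows its descendants. In both orders, the subtrees of the children of a node appear one after another, as listed. Finally, let $<_3$ be an order in which deeper nodes come before shallower ones, and which agrees with $<_2^H$ on every block.

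\begin{lemma}\label{orders}
Both $(G^1,<_1,<_2)$ and $(G^2,<_1,<_3)$ are co-magical.
\end{lemma}

\begin{proof}
Let $a<_1b<_1c$ with $ac\in E(G^1)$ and $ab,bc\notin E(G^1)$. Then $a$ is an ancestor of $c$. Every subtree is an interval of $<_1$, so $b$ is a descendant of $a$, and hence $b<_2a$.

Suppose that $b$ is an ancestor of $c$, and let $i<j<m$ be the depths of $a,b,c$. The two non-edges mean that $i\prec j$ and $j\prec m$ in the poset of $c$. Then $i\prec m$, contradicting $ac\in E(G^1)$. So $b$ precedes $c$ in the preorder without being its ancestor. Therefore, it also precedes $c$ in the postorder, that is, $b<_2c$.

Now let $a<_1b<_1c$ with $ac\in E(G^2)$ and $ab,bc\notin E(G^2)$. Then $a$ and $c$ are in the same block, and $b$ is either a member of this block or a descendant of a member. In the first case, $b<_3a$ and $b<_3c$ because $H$ is co-magical. In the second case, the same holds because $b$ is deeper than $a$ and $c$.
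\end{proof}

\begin{lemma}\label{clique}
We have $\omega(G)\le\omega(H)+k-1$.
\end{lemma}

\begin{proof}
Let $K$ be a clique, and let $x=(P,h)$ be a node of $K$ of the largest depth $m$. The nodes of $K$ of depth $m$ lie in the block of $x$, so there are at most $\omega(H)$ of them. All other nodes of $K$ are ancestors of $x$. Their depths, together with $m$, form an antichain in $P$, so there are at most $k-1$ of them.
\end{proof}

Put $\eta=(1-1/|V(H)|)^M$.

\begin{lemma}\label{colors}
Suppose that every $b$-fold coloring of $H$ uses at least $F>0$ colors, and let $q=\lceil(1-\eta)F\rceil$. Then every $b$-fold coloring of $G$ uses at least $qk(k+3)/4$ colors.
\end{lemma}

\begin{proof}
Fix a $b$-fold coloring $\psi$ of $G$. We use it to play as Painter against the strategy of Lemma \ref{game}.

Painter keeps track of a node $x=(P,h)$, starting at the root. The poset $P$ is always obtained from the current poset of the game by replacing each element $u$ with a chain $K_u$ of $M$ elements. Here $K_u$ lies entirely below $K_{u'}$ if $u$ is below $u'$, and there are no relations between $K_u$ and $K_{u'}$ if $u$ and $u'$ are incomparable. Painter's answers are
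$$\varphi(u)=\bigcup_{i\in K_u}\psi(x|i).$$

Suppose that Builder adds $z$ above the down-set $I$. Painter takes $M$ steps down the tree, creating one element of $K_z$ in each step. The down-set used in a step consists of $\bigcup_{u\in I}K_u$ and the elements of $K_z$ created so far. Replacing elements by chains does not change the width, and the total depth never exceeds $Mm_k=D$. So the corresponding block exists.

Within the block, Painter chooses as follows. Let $S$ be the set of colors collected on $K_z$ so far. The block induces a copy of $H$, so $\psi$ uses at least $F$ colors on it, and at least $F-|S|$ of them are outside $S$. Painter moves to a node of the block that has the largest number of colors outside $S$. This number is at least $(F-|S|)/|V(H)|$. Thus, each step multiplies $\max\{F-|S|,0\}$ by a factor of at most $1-1/|V(H)|$. After $M$ steps, we have $|\varphi(z)|\ge(1-\eta)F$, and hence $|\varphi(z)|\ge q$.

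If $u$ is incomparable with $z$, then every $i\in K_u$ is incomparable with every $j\in K_z$. The nodes $x|i$ and $x|j$ are then adjacent in $G^1$, so $\varphi(u)\cap\varphi(z)=\emptyset$. Hence, Painter's answers are legal. They involve only colors used by $\psi$, and Lemma \ref{game} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{grounded}]
Let $H$ be a single vertex and let $M=1$. Then $G=G^1$, which is the intersection graph of grounded $x$-monotone curves by Lemmas \ref{represent} and \ref{orders}. Lemma \ref{clique} gives $\omega(G)\le k$. Since $\eta=0$, Lemma \ref{colors} with $F=b$ shows that every $b$-fold coloring uses at least $bk(k+3)/4$ colors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{product}]
By Lemma \ref{represent}, the graph $H$ is co-magical. Choose $M$ so large that $\eta<\min\{\varepsilon,1/\chi(H)\}$. Lemmas \ref{represent} and \ref{orders} provide the curves, and Lemma \ref{clique} bounds the clique number.

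Apply Lemma \ref{colors} with $b=1$ and $F=\chi(H)$. In this case $q=\chi(H)$, and we obtain the bound on $\chi(G)$. Applying it with an arbitrary $b$ and $F=b\chi_f(H)$, we obtain the bound on $\chi_f(G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $k_1=\lfloor(k+1)/2\rfloor$ and $k_2=\lceil(k+1)/2\rceil$. Then $k_1+k_2-1=k$ and $k_1,k_2\ge k/2$. Take the graph $H$ given by Theorem \ref{grounded} for $k_1$, and apply Theorem \ref{product} with $k_2$. The resulting graph has $\omega(G)\le k$ and
$$\chi_f(G)\ge(1-\varepsilon)\,\frac{k_1(k_1+3)}{4}\cdot\frac{k_2(k_2+3)}{4}.$$
Both fractions are larger than $k^2/16$. So the right-hand side exceeds $k^4/256$, provided that $\varepsilon$ is small enough.
\end{proof}

\section{Ramsey-type consequences\\--Proof of Corollary \ref{ramsey}}\label{sec:ramsey}

To \emph{substitute} graphs $H_v$ for the vertices $v$ of a graph $G$, take their disjoint union, and join every vertex of $H_u$ to every vertex of $H_v$ whenever $uv\in E(G)$. We allow $H_v$ to have no vertices.

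\begin{lemma}\label{subst}
If $G$ and all the graphs $H_v$ are two-sided, then so is the graph obtained by substitution.
\end{lemma}

\begin{proof}
For $i=1,2$, substitute the graphs $H_v^i$ into $G^i$. The edge union of the two resulting graphs is the graph in question. Define each of the three orders lexicographically: compare the vertices of $G$ first, and then compare within $H_v$.

Let $a<_1b<_1c$, where $ac$ is an edge and $ab,bc$ are non-edges of the $i$th graph. It is impossible that $b$ shares a part with exactly one of $a$ and $c$, since $b$ would then be adjacent to the other one. If $a$ and $c$ share a part, then $b$ belongs to it too. So the three vertices lie in a single part or in three different parts. The required inequalities follow from those for $H_v^i$ in the first case, and from those for $G^i$ in the second.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ramsey}]
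(i) Let $G$ be the two-sided graph constructed for Theorem \ref{main}. By linear programming duality, there are nonnegative integer weights $w(v)$ with the following property. If $W$ is their sum and $A>0$ is the largest weight of an independent set, then $W/A=\chi_f(G)>k^4/256$.

Let $j=\lfloor\ell/A\rfloor$, and substitute an edgeless graph on $jw(v)$ vertices for each $v$. Edgeless graphs are two-sided, so Lemmas \ref{subst} and \ref{represent} realize the new graph by curves. Its clique number is at most $k$, and its independence number is $jA\le\ell$. It has $jW\ge(\ell/A-1)W$ vertices, which is more than $k^4\ell/256$ for large $\ell$.

(ii) Choose $k$ with $k^{4-s}\ge256$. Part (i) gives a two-sided graph $G_1$ with $|V(G_1)|>\omega(G_1)^s\alpha(G_1)$. Hence, there is $\delta>0$ for which $|V(G_1)|\ge\omega(G_1)^s\alpha(G_1)^{1+\delta}$.

Obtain $G_{t+1}$ by substituting $G_t$ for every vertex of $G_1$. By Lemma \ref{subst}, all of these graphs are two-sided. The number of vertices, the clique number and the independence number of $G_t$ are the $t$th powers of those of $G_1$. So every $G_t$ satisfies the same inequality.
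\end{proof}

\section{Concluding remarks}

Let $f_1$ be the best bounding function for intersection graphs of grounded $x$-monotone curves, and let $f_2$ be the best one for $x$-monotone curves that meet the $y$-axis. Take both to be nondecreasing. Theorem \ref{product} and the product coloring give
$$\frac{k(k+3)}{4}\,f_1(\ell)\le f_2(k+\ell-1)\qquad\text{and}\qquad f_2(k)\le f_1(k)^2 .$$
The same inequalities hold for the fractional chromatic number. In contrast with the case of disjointness graphs, we have no upper bound close to our lower bound.

\begin{problem}
Is the fractional chromatic number of intersection graphs of grounded $x$-monotone curves bounded by a polynomial in the clique number?
\end{problem}

Let $R(k,\ell)$ be the largest size of a family of $x$-monotone curves that meet the $y$-axis and include at most $k$ pairwise intersecting and at most $\ell$ pairwise disjoint members. The upper bound and the construction in \cite{PT} show that $R(k,\ell)$ has order $k\ell^4$ when $k$ is much larger than $\ell$. By Corollary \ref{ramsey}, it has order at least $k^4\ell$ when $\ell$ is much larger than $k$.

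Thus, total degree five is reached at both extremes. In both constructions, however, one parameter is enormous compared with the other, and neither is informative when $k=\ell$. Any improvement of the exponent $1/5$ has to make use of the two restrictions together.

\begin{problem}
Is there an $\varepsilon>0$ such that $R(k,k)=O(k^{5-\varepsilon})$?
\end{problem}

\end{document}
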